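\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\O{\mathcal{O}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\B{\mathbb{B}}
\def\cP{\mathcal{P}}
\def\cL{\mathcal{L}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\fU{\mathfrak{U}}
\def\fY{\mathfrak{Y}}
\def\an{\mathrm{an}}
\def\rig{\mathrm{rig}}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title[Uniform tubular neighborhoods]{Uniform tubular neighborhoods in arbitrary rigid analytic varieties}
\author{Claude}
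\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a closed subspace of a quasi-compact quasi-separated rigid analytic variety over an algebraically closed field of any characteristic. We show that the small tubular neighborhoods of $Z$ have the same \'etale cohomology as $Z$ with $\Z/n\Z$-coefficients, for all $n$ prime to the residue characteristic at once. Ito proved this for pairs which come from schemes. In mixed characteristic we extend the result to all finite local systems, including $p$-torsion ones, with a loss in the radius which cannot be avoided. We also show that, as the radius runs through all its values, the prime-to-$p$ cohomology changes only at finitely many radii, which do not depend on $n$. The same radii serve for every stable disc-invariant cohomology theory with \'etale and proper descent.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

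\section{Introduction}

Fix an algebraically closed field $K$, complete for a nontrivial non-archimedean absolute value $|\cdot|$, and write $\O$ for its ring of integers. By a \emph{space} we mean a quasi-compact quasi-separated adic space locally of finite type over $\Spa(K,\O)$. This paper compares the \'etale cohomology of a closed subspace of a space with that of its tubular neighborhoods.

\subsection{A main result}

A \emph{gauge} on a space $X$ is an $\O_X^+$-submodule of $\O_X$ which is locally generated by finitely many sections $g_1,\dots,g_q$. We think of it as the function $\rho=\max_i|g_i|$, and call $(X,\rho)$ a \emph{gauged space}. A space over $X$ always carries the pulled-back gauge. The $g_i$ define a closed subspace $Z\subset X$. Its \emph{tubular neighborhood} of radius $\epsilon\in|K^\times|$ is the quasi-compact open subset
\[
T(\epsilon):=\{\rho\le\epsilon\}.
\]
Every closed subspace of $X$ comes from a gauge: take the ideal of its closure in a formal model of $X$. Radii always lie in $|K^\times|$. We write $\B(r)$ for the closed disc of radius $r$, and put $\B:=\B(1)$.

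Our starting point is the following pair of results.

\begin{thm}[{Huber \cite[Theorem 3.6]{Hub98b}, Ito \cite[Theorems 1.2 and 4.9]{Ito}}]\label{known}
Assume that $X$ is separated, and let $n$ range over the positive integers invertible in $\O$.
\begin{enumerate}
\item If $K$ has characteristic zero, then for each $n$ there is a quasi-compact open neighborhood $V$ of $Z$ with $H^*(V,\Z/n\Z)\cong H^*(Z,\Z/n\Z)$.
\item Suppose that $(X,\rho)$ is obtained by formal completion from a finitely presented closed immersion of separated schemes of finite type over $\O$. Then, in any characteristic, every small enough $V=T(\epsilon)$ has this property for all $n$ at once.
\end{enumerate}
\end{thm}

Ito raises the question whether $V$ in (1) can be chosen independently of $n$, and (2) is his answer in the algebraizable case. We answer it in general, and in every characteristic.

\begin{thm}\label{main}
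For every gauged space $(X,\rho)$ there is a radius $\epsilon_0$ such that
\[
H^i(T(\epsilon),\Z/n\Z)\to H^i(Z,\Z/n\Z)
\]
is bijective for all $\epsilon\le\epsilon_0$, all $n$ invertible in $\O$, and all $i$.
\end{thm}

The companion statements of \cite{Ito}, on proper supports and on the subsets $\{\rho<\epsilon\}$, also hold without algebraizability; see Corollary \ref{companions}.

Theorem \ref{main} fails for the origin in $\B$ if one allows all $n$, or all local systems. The next theorem says what is true instead. A \emph{local system of type $(n,m)$} is an \'etale sheaf of $\Z/n\Z$-modules with finite stalks which is constant on each connected component of some torsor under a group of order $m$. For $V\subset X$ open, we put $H^i(V,Z;\cL):=H^i(V,j_!j^*\cL)$, where $j$ is the inclusion of $V\setminus Z$.

\begin{thm}\label{allcoeff}
For every gauged space $(X,\rho)$ there are a radius $\epsilon_0$ and an integer $N\geq1$ with the following property. Let $\epsilon_1\le\epsilon_0$, and let $\cL$ be a local system of type $(n,m)$ on $T(\epsilon_1)$, with $nm\neq0$ in $K$. Then the restriction map
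\[
H^i(T(\epsilon),Z;\cL)\to H^i(T(|n|^N\epsilon),Z;\cL)
\]
is zero for all $\epsilon\le|m|^N\epsilon_1$ and all $i$. Here $|n|$ and $|m|$ are absolute values in $K$.
\end{thm}

If $|n|=1$, the map is the identity, so that $H^*(T(\epsilon),\cL)\cong H^*(Z,\cL)$. Theorem \ref{main} is the case $|n|=1$, $m=1$. In characteristic zero the theorem applies to every $n$. The long exact sequence of the pair then gives
\[
\operatorname{Im}\bigl(H^i(T(\epsilon),\Z/n\Z)\to H^i(T(|n|^N\epsilon),\Z/n\Z)\bigr)\overset{\cong}{\longrightarrow}H^i(Z,\Z/n\Z)
\qquad(\epsilon\le|n|^N\epsilon_0).
\]
We do not determine the best $N$. Apart from this the theorem is sharp: powers of both $|n|$ and $|m|$ are needed, and so is the condition $nm\ne0$ (Example \ref{sharp}).

\subsection{Neighborhoods of arbitrary radius}

An \emph{interval} will mean a set $I=[a,b]$ with $a\le b$ in $|K|$. We put $X_I:=\{a\le\rho\le b\}$. This is a quasi-compact open subset if $b>0$, and $X_{\{0\}}:=Z$.

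By a \emph{theory} we mean a contravariant functor on spaces, with values in an $\infty$-category, which is $\B$-invariant and satisfies \'etale and proper descent (Definition \ref{theory}). It is \emph{stable} if its target is. The basic stable theory is $R\Gamma(-,\Z/n\Z)$ with $n$ invertible in $\O$.

\begin{thm}\label{allradii}
Let $(X,\rho)$ be a gauged space.
\begin{enumerate}
\item There is a radius $\epsilon_0$ such that $F(T(\epsilon))\to F(Z)$ is an equivalence for all $\epsilon\le\epsilon_0$ and all theories $F$.
\item There is a finite set $\Sigma\subset|K|$ containing $0$ such that $F(X_J)\to F(X_I)$ is an equivalence for all intervals $I\subset J$ with $I\cap\Sigma=J\cap\Sigma$ and all stable theories $F$.
\end{enumerate}
\end{thm}

Thus $H^*(T(b),\Z/n\Z)\cong H^*(T(a),\Z/n\Z)$ for all $n$ invertible in $\O$, whenever $a\le b$ and $(a,b]$ misses $\Sigma$. Part (1) implies that $Z$ and $T(\epsilon)$ have the same prime-to-$p$ fundamental groups, where $p$ is the residue characteristic exponent, and the same Berkovich motive (Example \ref{examples}).

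\begin{rem}
Binda, Kato and Vezzani \cite{BKV} constructed a motivic tubular neighborhood, and hence one which is independent of $\ell$, when $Z$ is a fiber of a smooth morphism of smooth spaces. For fixed coefficients, cohomology with proper support is treated in \cite{Hub98a,Hub07}, and algebraizable families in \cite{HKato}. Wu \cite[Section 2]{Wu} has recently studied the neighborhoods $T(\epsilon)$ for general $X$ in mixed characteristic. Results of the shape of Theorem \ref{allradii} (2) are known for connected components \cite{AS,Poineau}, and for the underlying Berkovich topological spaces in the quasi-projective case \cite{HL}.
\end{rem}

\textit{Outline of the proofs.}
If $X$ is smooth and $\rho$ is a monomial in \'etale coordinates, a small $T(\epsilon)$ can be pushed into $Z$ locally by scaling one coordinate. This is a variant of Kiehl's tubular neighborhood theorem \cite{Kiehl}. The homotopy extends to a large disc when $\epsilon$ is small, and this is what controls $p$-torsion and wild monodromy.

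We reduce to that case by finitely many open coverings and Galois alterations. The alterations come from de Jong's theorem \cite{dJ97}, which applies once an affinoid has been made algebraic in one variable. The idea of such a partial algebraization is Gabber's, who used it for complete local rings \cite[Expos\'es V and VII]{ILO}.

For arbitrary radii we make one more alteration, over $\O$, as in \cite[Section 9]{Ber99}, and compute on toric models by Nisnevich excision. Related computations for tubes in semistable models are in \cite{AIS}. Theorem \ref{known} is not used in the proofs of the three theorems above.

\subsection{The organization of this paper}

Section \ref{S2} contains the reduction to the monomial case. Theorems \ref{main} and \ref{allcoeff} are proved in Section \ref{S3}. The two parts of Theorem \ref{allradii} are proved in Sections \ref{S4} and \ref{S5}. Appendix \ref{App} gives a radius on which a Galois covering of a disc splits.

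\section{Galois alterations of rigid analytic varieties}\label{S2}

We freely use that affinoid algebras are excellent and Jacobson. A scheme $\cX$ of finite type over an affinoid algebra and its analytification $\cX^{\an}$ have the same completed local rings at classical points. So analytification preserves dimension, normality, regularity and strict normal crossings.

\subsection{A d\'evissage principle}

\begin{defn}
A \emph{Galois square} over a space $X$ consists of a proper morphism of spaces $\pi\colon Y\to X$, an action of a finite group $G$ on $Y$ over $X$, and a closed subspace $W\subset X$. Writing $E:=Y\times_XW$, we require that $Y\setminus E\to X\setminus W$ be a $G$-torsor followed by a finite radicial surjection. We call $\pi$ a \emph{Galois alteration} if it is part of a Galois square in which $X,Y$ have pure dimension $d$ and $W,E$ have dimension $<d$.
\end{defn}

Galois squares are stable under base change. Galois alterations are stable under base change by flat morphisms of pure relative dimension.

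\begin{defn}
A gauged space $(X,\rho)$ is \emph{monomial} if $X$ is affinoid and there is an \'etale morphism $x=(x_1,\dots,x_d)\colon X\to\B^d$ such that $\rho=|ux_1^{a_1}\cdots x_d^{a_d}|$, with $u$ a unit and $a_i\geq0$.
\end{defn}

\begin{thm}\label{devissage}
Let $\cP$ be a class of gauged spaces which contains those with $\rho=0$ and satisfies the following conditions.
\begin{enumerate}
\item[(a)] If $X=U\cup V$ with $U,V$ quasi-compact open and $U,V,U\cap V\in\cP$, then $X\in\cP$.
\item[(b)] If $Y,E,W\in\cP$ for a Galois square over $X$, then $X\in\cP$.
\item[(c)] If $\cP$ contains all gauged spaces of dimension $<d$, then it contains the monomial ones of dimension $d$.
\end{enumerate}
Then $\cP$ contains every gauged space.
\end{thm}

The case $\rho=0$ is trivial in each of our applications, and we will not mention it there.

\subsection{Nodal curves}

Consider pairs consisting of a scheme and a closed subset. A \emph{pointed nodal curve} $(\cY,D_{\cY})\to(S,D_S)$ is a flat projective morphism whose geometric fibers are connected curves with at most ordinary double points. We require that it be smooth over $S\setminus D_S$, and that $D_{\cY}$ be the union of the preimage of $D_S$ and of finitely many disjoint sections of the smooth locus.

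\begin{thm}[{de Jong \cite[Theorem 5.9]{dJ97}}]\label{deJong}
Let $\cX\to S$ be a projective surjection of integral excellent schemes, with $S$ affine of finite dimension, and let $D\subsetneq\cX$ be closed. There exist
\begin{itemize}
\item a tower $(\cY_r,D_r)\to\dots\to(\cY_0,D_0)$ of pointed nodal curves, with all $\cY_i$ integral and $D_0\neq\cY_0$,
\item an alteration $\cY_0\to S$, and an alteration $\pi\colon\cY_r\to\cX$ over $S$ with $\pi^{-1}(D)\subset D_r$,
\item a finite group $G$ of $\cX$-automorphisms of $\cY_r$ such that the extension of function fields $k(\cY_r)^G/k(\cX)$ is purely inseparable.
\end{itemize}
\end{thm}

The cited theorem assumes that the geometric generic fiber is irreducible. One reduces to this by normalizing $\cX$ and replacing $S$ by the Stein factorization. The integer $r$ is the dimension of the generic fiber; if $r=0$ one takes $\cY_0=\cX$. Over a dense open subset of $\cX$, the map $\pi$ is a $G$-torsor followed by a finite radicial surjection.

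We also need two facts from logarithmic geometry. The log structure of a pair consists of the functions which are invertible outside the closed subset.

\begin{prop}\label{log}
Let $(\cY,D_{\cY})\to(S,D_S)$ be a pointed nodal curve over an excellent log regular pair.
\begin{enumerate}
\item The morphism is log smooth, and $(\cY,D_{\cY})$ is log regular.
\item There is a modification $\cY'\to\cY$ such that $\cY'$ is regular and the preimage of $D_{\cY}$ is a strict normal crossings divisor.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is \cite[Expos\'e VI, 1.9]{ILO}. Part (2) follows from (1) and \cite[Theorem 5.10]{Niziol}; the crossings can be made strict by \cite[2.4]{dJ96}.
\end{proof}

\subsection{Partial algebraization}

Let $T_d$ be the Tate algebra in $d\geq1$ variables over $K$, and put $L_0:=\Frac T_d$.

\begin{lem}\label{partial}
Let $A$ be the normalization of $T_d$ in a finite separable field extension $L/L_0$, and let $D\subsetneq X:=\Spa(A,A^\circ)$ be a closed analytic subset. Then there are an integral scheme $\cX$, projective over $T_{d-1}$ with generic fiber of dimension one, a closed subset $D'\subsetneq\cX$, and an open immersion $X\to\cX^{\an}$ which maps $D$ into $D'^{\an}$.
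\end{lem}

\begin{proof}
Choose a generator $y\in A$ of $L/L_0$. After scaling $y$, its minimal polynomial $P$ lies in $T_d^\circ[z]$, so $y\in A^\circ$. Let $\Delta\ne0$ be the discriminant of $P$. By taking the norm of a nonzero function which vanishes on $D$, we find a nonzero multiple $w\in T_d$ of $\Delta$ which vanishes on $D$. After applying an automorphism of $T_d$ and multiplying $w$ by a unit, we may assume that $T_d=R\langle t\rangle$ with $R=T_{d-1}$, and that $w\in R[t]$ is a Weierstrass polynomial \cite[5.2]{BGR}.

Fix $\varpi\in K$ with $0<|\varpi|<1$. Write each non-leading coefficient of $P$ as $w^2q+r$ with $r\in R[t]$, and replace $q$ by a close element of $R[t]$. We obtain a monic polynomial $Q\in R[t][z]$ of the same degree with
\[
Q-P\in\varpi\Delta^2\,T_d^\circ[z].
\]

We claim that $L\cong L_0[z]/(Q)$. Put $e:=P'(y)$, which divides $\Delta$ in $A^\circ$. By Taylor expansion,
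\[
Q(y+ev)=e^2(c_0+c_1v+c_2v^2+\cdots),\qquad c_0\in\varpi A^\circ,\quad c_1\in1+\varpi A^\circ,\quad c_i\in A^\circ.
\]
Hensel's lemma gives a root $y_1=y+ev$ of $Q$ with $v\in\varpi A^\circ$. Extend the Gauss norm to an algebraic closure of $L_0$, and let $\sigma\neq\tau$ be $L_0$-embeddings of $L$ in it. As $A^\circ$ is integral over $T_d^\circ$, the conjugates of its elements have norm $\le1$. Hence
\[
|\sigma y_1-\sigma y|<|\sigma e|=\prod_{\sigma'\ne\sigma}|\sigma y-\sigma'y|\le|\sigma y-\tau y|,
\]
and likewise with $\sigma$ and $\tau$ exchanged. So $\sigma y_1\ne\tau y_1$. Thus $y_1$ generates $L$, as claimed.

Let $\cX$ be the normalization of $\mathbb{P}^1_R$ in the field $\Frac(R[t])[z]/(Q)$, and let $\Spec B$ be its part over $\Spec R[t]$. The ring $B\otimes_{R[t]}T_d$ is finite over $T_d$, and torsion-free since $R[t]\to T_d$ is flat. Its generic fiber is $L$. It is normal, being the ring of the affinoid $\{|t|\le1\}\subset\cX^{\an}$. So it equals $A$. Take for $D'$ the closure of $\{w=0\}\subset\Spec B$.
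\end{proof}

\subsection{Proof of Theorem \ref{devissage}}

A \emph{$d$-pair} $(X,D)$ is a space of pure dimension $d$ with a nowhere dense closed analytic subset. The \emph{uniformizable} $d$-pairs form the smallest class with the following properties.
\begin{enumerate}
\item[(U0)] It contains $(X,D)$ if there is an \'etale map $x\colon X\to\B^d$ with $D\subset\{x_1\cdots x_d=0\}$.
\item[(U1)] It contains $(X,D)$ if it contains $(U_i,D\cap U_i)$ for the members of a finite covering of $X$ by quasi-compact open subsets.
\item[(U2)] It contains $(X,D)$ if it contains $(Y,\pi^{-1}(D))$ for a Galois alteration $\pi\colon Y\to X$.
\end{enumerate}
Each uniformizable pair is built in finitely many steps. By induction on their number, the class is stable under shrinking $D$ and under passing to quasi-compact open subsets.

\begin{prop}\label{unif}
Every $d$-pair $(X,D)$ is uniformizable.
\end{prop}

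\begin{proof}
We use induction on $d$.

\textit{Step 1.} By (U1) we may assume $X=\Spa(A,A^\circ)$. The disjoint union of the reduced irreducible components is a Galois alteration with $G=1$, so we may assume that $A$ is a domain. This settles $d=0$.

Let $d\geq1$, and choose a Noether normalization $T_d\subset A$. Put $q=1$ in characteristic zero, and let $q$ be a large power of the characteristic otherwise. Then $T_d^{1/q}$ is a Tate algebra, finite over $T_d$, and the compositum of $\Frac A$ and $L_0^{1/q}$ is separable over $L_0^{1/q}$. Normalizing $A$ in this compositum is a Galois alteration with $G=1$. So we may assume that Lemma \ref{partial} applies. It then suffices to treat $(\cX^{\an},D'^{\an})$. By Theorem \ref{deJong} and (U2), it suffices to treat $(\cY_1^{\an},D_1^{\an})$, where $(\cY_1,D_1)\to(\cY_0,D_0)$ is a pointed nodal curve and $\cY_0$ is an alteration of $\Spec T_{d-1}$.

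\textit{Step 2.} Let $(B,D_B)$ be a uniformizable $(d-1)$-pair with a morphism $B\to\cY_0^{\an}$ such that $D_B$ contains the preimage of $D_0^{\an}$. Let $Y_B$ be the pull-back of $\cY_1^{\an}$ to $B$. Take as its boundary the union of the sections and of the preimage of $D_B$. We claim that this $d$-pair is uniformizable. By the induction hypothesis the claim applies to $(\cY_0^{\an},D_0^{\an})$, which will finish the proof.

Open coverings and Galois alterations of $B$ pull back to open coverings and Galois alterations of $Y_B$. So we may assume that $(B,D_B)$ is as in (U0). Localizing and enlarging $D_B$, we may further assume that $B=\Spa(R',R'^\circ)$, that $D_B=\{x_1\cdots x_{d-1}=0\}$, and that $B\to\cY_0^{\an}$ comes from a map $\Spec R'\to\cY_0$. Then $Y_B$ is the analytification of a pointed nodal curve over a regular scheme with a strict normal crossings divisor.

By Proposition \ref{log} (2) and (U2), we are reduced to a regular space with a strict normal crossings divisor. Let $\Spa(A',A'^\circ)$ be an affinoid open subset of it. At each maximal ideal of $A'$, choose regular parameters adapted to the divisor. Since $K$ is algebraically closed, they are \'etale coordinates on a Zariski neighborhood. By quasi-compactness, and after scaling the coordinates, our pair is covered by finitely many pairs as in (U0).
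\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{devissage}]
Let $\cP'$ consist of the gauged spaces all of whose quasi-compact open subsets lie in $\cP$. It satisfies (b). By (a), membership in $\cP'$ can be checked on a finite covering by quasi-compact open subsets.

Assume that $\cP'$ contains all gauged spaces of dimension $<d$. Then membership descends along Galois alterations in dimension $d$. Moreover $\cP'$ contains every monomial space of dimension $d$. Indeed, its affinoid open subsets are monomial and are stable under intersection, so their finite unions lie in $\cP$ by (c), (a) and induction on the number of terms.

Let $(X,\rho)$ have dimension $d$. We may assume that $X=\Spa(A,A^\circ)$ and $\rho=\max|g_i|$ with $g_i\in A$. Applying (b) to the disjoint union of the reduced irreducible components, with $W$ the union of their pairwise intersections, we may assume that $A$ is a domain. If all $g_i$ vanish, we are done. Otherwise the blow-up of the ideal $(g_1,\dots,g_q)$ is a Galois alteration. It is covered by the affinoids $\{|g_j/g_i|\le1\text{ for all }j\}$, on which $\rho=|g_i|$ and $g_i$ is not a zero divisor.

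We may thus assume that $\rho=|g|$ and that $(X,\{g=0\})$ is a $d$-pair. By Proposition \ref{unif} and the first two paragraphs, we may assume that this pair is as in (U0), with $X=\Spa(A,A^\circ)$. The local rings of $A$ are factorial, and in each of them every $x_i$ is a unit or a prime. So $g$ is Zariski locally a unit times a monomial in the $x_i$. Hence $X$ has a finite covering by monomial spaces.
\end{proof}

\section{Proofs of Theorem \ref{main} and Theorem \ref{allcoeff}}\label{S3}

\subsection{Homotopies in the monomial case}

\begin{lem}\label{presentation}
Let $(X,\rho)$ be monomial. There is a presentation
\[
\O_X(X)=K\langle x_1,\dots,x_d,y_1,\dots,y_k\rangle/(f_1,\dots,f_k),\qquad f_i\in\O[x,y],
\]
such that the matrix $(\partial f_i/\partial y_j)$ is invertible on $X$. Moreover $\rho=|cg|$ for some $c\in K^\times$ and $g\in\O[x,y]$.
\end{lem}

\begin{proof}
The first assertion is \cite[Proposition 1.7.1]{Hub96} for the affinoid ring $(K[x],\O[x])$. For the second, replace the unit $u$ by a close polynomial; this does not change $|u|$.
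\end{proof}

Let $(X,\rho)$ be monomial. Renumber the coordinates so that $\rho=|ux_1^{a_1}\cdots x_l^{a_l}|$ with all $a_i\geq1$. If $l=0$, then $T(\epsilon)$ is empty for small $\epsilon$, so we assume $l\geq1$. Put $s:=\sum a_i$, and choose $\gamma\in|K^\times|$ with $|u|\geq\gamma$ on $X$. For a nonempty subset $\alpha\subset\{1,\dots,l\}$, define the affinoid
\[
V_\alpha(\epsilon):=T(\epsilon)\cap\{|x_i|\le(\epsilon/\gamma)^{1/s}\text{ for all }i\in\alpha\}.
\]
The $V_{\{i\}}(\epsilon)$ cover $T(\epsilon)$, and the $V_\alpha(\epsilon)$ are their intersections.

\begin{lem}\label{homotopy}
There is a radius $\epsilon_0$ such that, for all $\alpha$ and all radii $R\geq1$ and $\epsilon\le R^{-s}\epsilon_0$, there is a morphism $h\colon\B(R)\times V_\alpha(\epsilon)\to X$ with the following properties. Here $t$ is the coordinate on $\B(R)$.
\begin{enumerate}
\item The restriction of $h$ to $t=1$ is the inclusion.
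\item The gauge $\rho\circ h$ equals $|t|^a\rho$ for some $a\geq1$.
\item $h$ maps $\B(r)\times V_\alpha(\epsilon)$ into $V_\alpha(r^s\epsilon)$ for $1\le r\le R$.
\end{enumerate}
\end{lem}

\begin{proof}
Use the presentation of Lemma \ref{presentation}. Let $b\geq1$ bound the entries of the inverse of $\mathsf{J}:=(\partial f_i/\partial y_j)$ on $X$. Let $0<\eta<b^{-2}$, and choose $\epsilon_0\le\gamma\eta^s$. Fix $i\in\alpha$, and let $x'$ be the tuple obtained from $x$ by replacing $x_i$ by $tx_i$. On the smooth affinoid $\B(R)\times V_\alpha(\epsilon)$ we have $|x'-x|\le\eta$.

The map $z\mapsto z-\mathsf{J}^{-1}f(x',y+z)$ preserves the set of $k$-tuples of functions with supremum norm $\le b\eta$. On this set it is a contraction of ratio at most $b^2\eta$. Its unique fixed point $z$ defines a morphism $h=(x',y+z)$ to $X$. By uniqueness $z$ vanishes at $t=1$, which gives (1). The unit $u$ is given by a restricted power series in $x,y$. So if $\eta$ is small enough in terms of $u$ and $b$, then $|u\circ h-u|<\gamma$, and hence $|u\circ h|=|u|$. This gives (2) with $a=a_i$, and (3) follows because $a_i\le s$.
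\end{proof}

\begin{lem}\label{kill}
Let $\epsilon_1\le\epsilon_0$, and let $\cL$ be a local system of type $(n,m)$ on $T(\epsilon_1)$, with $nm\ne0$ in $K$. For $\epsilon\le|m|^{3s}\epsilon_1$, the map
\[
H^i(V_\alpha(\epsilon),Z;\cL)\to H^i(V_\alpha(|n|^{3s}\epsilon),Z;\cL)
\]
is zero for all $i$.
\end{lem}

\begin{proof}
Put $V:=V_\alpha(|n|^{3s}\epsilon)$, $R:=|nm|^{-3}$ and $R_1:=|n|^{-3}$. Lemma \ref{homotopy} gives a morphism $h\colon\B(R)\times V\to T(\epsilon_1)$ which maps $\B(R_1)\times V$ into $V_\alpha(\epsilon)$. The sheaf $\mathcal{N}:=h^*j_!j^*\cL$ is the extension by zero of $h^*\cL$ from $(\B(R)\setminus\{0\})\times(V\setminus Z)$. The map in question factors through
\[
H^i(\B(R_1)\times V,\mathcal{N})\to H^i(\B(1)\times V,\mathcal{N}).
\]
Let $\mathcal{K}_r$ be the derived direct image of $\mathcal{N}$ under $\B(r)\times V\to V$. It suffices to show that $\mathcal{K}_{R_1}$ and $\mathcal{K}_1$ are concentrated in degree one, and that the map between their cohomology sheaves is zero.

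We compute stalks at a geometric point of $V$. Its strict localization is $\Spa(C,C^+)$ with $C$ complete and algebraically closed, and the stalk of $\mathcal{K}_r$ is the cohomology of $\mathcal{N}$ on $\B(r)\times\Spa(C,C^+)$ \cite[Propositions 2.5.13 and 2.6.1]{Hub96}. It vanishes if the point lies in $Z$. Otherwise it is the cohomology of $h^*\cL$ relative to the origin. The cohomology of a finite local system on an affinoid does not depend on the ring of integral elements \cite[Section 3.2]{Hub96}, so we may take $C^+=C^\circ$.

By Proposition \ref{disc}, $h^*\cL$ is constant on $\B(R_1)_C$. Its value $M$ is a sum of cyclic groups of orders dividing $n$. We have $H^q(\B(r)_C,M)=0$ for $q\geq2$, by the Kummer sequence and the vanishing of the higher cohomology of $\mathbb{G}_m$ on a disc \cite[Section 6.1]{Ber93}. So for $r\le R_1$ the stalk is $H^1(\B(r)_C,M)$, placed in degree one. Finally, $H^1(\B(R_1)_C,M)\to H^1(\B(1)_C,M)$ is zero, by Proposition \ref{disc} applied to the cyclic summands of $M$.
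\end{proof}

\subsection{The general case}

\begin{lem}\label{HS}
Consider a Galois square over $X$. Let $S\subset X$ be a locally closed subset, viewed as a pseudo-adic space, and let $\mathcal{F}$ be an abelian \'etale sheaf on $S$ which vanishes on $S\cap W$. There is a spectral sequence, functorial in $S$ and $\mathcal{F}$,
\[
H^a(G,H^b(\pi^{-1}(S),\pi^*\mathcal{F}))\Rightarrow H^{a+b}(S,\mathcal{F}).
\]
\end{lem}

\begin{proof}
We must show that $\mathcal{F}$ maps isomorphically to the derived $G$-invariants of $R\pi_*\pi^*\mathcal{F}$. Outside $W$ this follows from Galois descent and the topological invariance of the \'etale topos \cite[Proposition 2.3.7]{Hub96}. At a point of $W$ the stalks of $R\pi_*\pi^*\mathcal{F}$ vanish by \cite[Proposition 2.6.1]{Hub96}, since $W$ is stable under generalization.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{allcoeff}]
Consider systems of abelian groups $H(\epsilon,\cL)$ with restriction maps in $\epsilon$. Here $\cL$ runs through the local systems on the various $T(\epsilon_1)$, and $\epsilon\le\epsilon_1$. Call such a system \emph{negligible} if it satisfies the conclusion of the theorem for some $\epsilon_0$ and $N$. Subquotients of negligible systems are negligible. So are extensions: take the smaller $\epsilon_0$ and add the two exponents.

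Let $\cP$ be the class of gauged spaces for which $H^i(T(\epsilon),Z;\cL)$ is negligible for each $i$. We check the conditions of Theorem \ref{devissage}. Condition (a) follows from the Mayer--Vietoris sequence. Condition (c) follows from Lemma \ref{kill} and the spectral sequence of the covering by the $V_{\{i\}}(\epsilon)$.

For (b), let $\mathcal{F}$ be the extension by zero of $\cL$ from the complement of $Z\cup W$. Since $Y,E\in\cP$, the long exact sequence for $E\subset Y$ shows that each $H^b(\pi^{-1}T(\epsilon),\pi^*\mathcal{F})$ is negligible. Group cohomology takes zero maps to zero maps, so each $H^i(T(\epsilon),\mathcal{F})$ is negligible by Lemma \ref{HS}. Since $W\in\cP$, the long exact sequence for $W\subset X$ gives $X\in\cP$.

Thus every gauged space lies in $\cP$. The groups $H^i(T(\epsilon),Z;\cL)$ vanish above a degree which depends only on $X$; see \cite[Corollary 2.8.3]{Hub96} or \cite[Theorem 4.2.6]{Ber93}. So one pair $(\epsilon_0,N)$ serves for all $i$. This proves Theorem \ref{allcoeff}, and with it Theorem \ref{main}.
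\end{proof}

\begin{ex}\label{sharp}
Let $X=\B$ and $\rho=|t|$, and let the residue characteristic be $p>0$.
\begin{enumerate}
\item Let $K$ have characteristic zero and let $n=p^k$. For $|c|>\epsilon$, the unit $1+t/c$ defines a $\mu_n$-torsor on $T(\epsilon)$, trivialized at the origin. If it splits on $T(\epsilon')$, then $1+t/c$ is the $n$-th power of a unit $1+t/(nc)+\cdots$ there, so $\epsilon'<|n||c|$. Hence $H^1(T(\epsilon),Z;\Z/n\Z)$ can die on $T(\epsilon')$ only if $\epsilon'\le|n|\epsilon$. For the gauge $|t|^a$ the same argument forces $N\geq a$.
\item Let $K$ have characteristic $p$. The torsor $y^p-y=t/c$ does not split on $T(|c|)$, however small $|c|$ is. So no smaller radius kills $H^1(T(\epsilon),Z;\Z/p\Z)$.
\item Embed the groups of these torsors in $\mathbb{F}_\ell^\times$ for suitable primes $\ell$. We obtain local systems $\cL$ of rank one, with $H^0(T(\epsilon'),\cL)=0\neq H^0(Z,\cL)$ as long as the torsor does not split on $T(\epsilon')$. So a power of $|m|$, and the condition $m\ne0$ in $K$, are needed as well.
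\end{enumerate}
\end{ex}

\section{Cohomology theories and descent}\label{S4}

\begin{defn}\label{theory}
A \emph{theory} is a contravariant functor $F$ from spaces to an $\infty$-category with small limits, such that
\begin{enumerate}
\item $F$ takes finite disjoint unions to products,
\item $F(X)$ is the limit of $F$ over the \v{C}ech nerve of any surjection $Y\to X$ which is \'etale or proper, and
\item $F(X)\to F(\B\times X)$ is an equivalence for every $X$.
\end{enumerate}
\end{defn}

If $F$ is a theory and $V$ is a space, then $F(V\times-)$ is a theory.

\begin{ex}\label{examples}\
\begin{enumerate}
\item For $n$ invertible in $\O$, the functor $R\Gamma(-,\Z/n\Z)$ is a stable theory. Proper descent is \cite[Proposition 7.2]{Ito}; it holds because a proper surjection has a section over each strict localization. Invariance under $\B$ follows from the computation of stalks in Lemma \ref{kill}.
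\item Let $\Gamma$ be a finite group whose order is invertible in $\O$. The groupoid of $\Gamma$-torsors is a theory. Indeed, finite \'etale coverings spread out from strict localizations \cite[Proposition 5.4.53]{GR}, so the axioms can again be checked on stalks, using sections and Proposition \ref{disc}.
\item A surjection of spaces is an arc-cover, so a ball-invariant arc-sheaf in the sense of \cite{Scholze} defines a theory. In particular, maps from the Berkovich motive of $X$ to a fixed motive form a stable theory.
\end{enumerate}
\end{ex}

The next lemma is a version of the usual excision property of $h$-sheaves.

\begin{lem}\label{excision}
For a theory $F$ and a Galois square over $X$, the natural map
\[
F(X)\to F(Y)^{hG}\times_{F(E)^{hG}}F(W)
\]
is an equivalence.
\end{lem}

\begin{proof}
We work in the $\infty$-topos of sheaves for the topology generated by finite disjoint decompositions and by \'etale and proper surjections. The functor $F$ extends to it and takes colimits to limits. So it suffices to show that $Y_{hG}\sqcup_{E_{hG}}W\to X$ is an equivalence. Colimits are universal, so we may check this after base change to the covering $Y\sqcup W$ of $X$. Over $W$ it is clear. We may therefore assume, when we wish, that $\pi$ has a section $s$.

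Suppose first that $G=1$ and that $\pi$ is a closed immersion. Then $Y$ and $W$ are subobjects of $X$ with union $X$ and intersection $E$, and the assertion holds.

Suppose next that $G=1$ and that $s$ exists. The closed immersion $s\colon X\to Y$ and the subspace $E\subset Y$ form a Galois square of the first kind. So $Y=X\sqcup_WE$, and $Y\sqcup_EW=X$.

In general, assume that $s$ exists, and consider the proper map $G\times X\to Y$, $(g,x)\mapsto gs(x)$. Over $Y\setminus E$ it is a base change of the surjective closed immersion $X\setminus W\to(Y\setminus E)/G$. The previous case gives a $G$-equivariant equivalence $Y=(G\times X)\sqcup_{G\times W}E$. Hence $Y_{hG}=X\sqcup_WE_{hG}$, and $Y_{hG}\sqcup_{E_{hG}}W=X$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{allradii} (1)]
Let $\cP$ be the class for which the assertion holds. The formation of $Z$ and $T(\epsilon)$ commutes with base change. So $\cP$ satisfies (a) by descent and (b) by Lemma \ref{excision}.

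Let $X$ be monomial, and apply Lemma \ref{homotopy} with $R=1$. The homotopy $h$ preserves both $V_\alpha(\epsilon)$ and its closed subspace $Z\cap V_\alpha(\epsilon)$. At $t=0$ it maps the first into the second. So the inclusion $Z\cap V_\alpha(\epsilon)\subset V_\alpha(\epsilon)$ is a $\B$-homotopy equivalence, and every theory inverts it. Descent for the covering by the $V_{\{i\}}(\epsilon)$ gives (c). Now apply Theorem \ref{devissage}.
\end{proof}

\section{Neighborhoods of arbitrary radius}\label{S5}

In this section, a morphism of spaces is a \emph{stable equivalence} if every stable theory inverts it. Stable equivalences are preserved by products with a space. For a scheme $\cX$ of finite type over $\O$, we write $\cX^{\rig}$ for the Raynaud generic fiber of its formal completion.

\subsection{Toric domains}

Let $M$ be a lattice with dual $M^\vee$. A \emph{monomial} is an element $\mu=c\chi^\nu\in K[M]$ with $c\in K^\times$ and $\nu\in M$. It defines the affine function $\ell_\mu:=-\log|c|+\langle\nu,\cdot\rangle$ on $M^\vee_\R$. A \emph{polyhedron} is a nonempty subset $P\subset M^\vee_\R$ which contains no line and is given by finitely many inequalities $\ell_{\mu_j}\geq0$. Its vertices have coordinates in $\log|K^\times|$.

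Let $\sigma$ be the recession cone of $P$, and let $\O[P]$ be the span of the monomials with $\ell_\mu\geq0$ on $P$. This is a finitely presented $\O$-algebra with generic fiber $K[\sigma^\vee\cap M]$; see \cite[Section 6]{Gubler}. Let $\fU_P$ be the formal completion of $\Spec\O[P]$. Its generic fiber $U_P$ is the affinoid $\{|\mu_j|\le1\text{ for all }j\}$ in the toric variety of $\sigma$. Indeed, by Farkas' lemma, every monomial in $\O[P]$ has a power in $\O[(\mu_j)_j]$.

Choose $\lambda\in M^\vee$ in the relative interior of $\sigma$. The formula
\begin{equation}\label{flow}
\chi^\nu\mapsto t^{\langle\nu,\lambda\rangle}\chi^\nu
\end{equation}
defines a homotopy $\B\times U_P\to U_P$. It retracts $U_P$ onto its intersection with the closed orbit. This intersection is $U_{\overline{P}}$, where $\overline{P}$ is the image of $P$ modulo the span of $\sigma$. The polyhedron $\overline P$ is bounded.

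\begin{lem}\label{annuli}
Let $f',f,g,g'$ be units on a space $B$ with $|f'|\le|f|\le|g|\le|g'|$. The inclusion of relative annuli $\{|f|\le|t|\le|g|\}\subset\{|f'|\le|t|\le|g'|\}$ is a stable equivalence.
\end{lem}

\begin{proof}
The subsets $\{|t|\le|g|\}$ and $\{|t|\geq|f|\}$ cover $\mathbb{P}^1\times B$, and both are isomorphic to $\B\times B$. Their intersection is the first annulus. For a stable theory $F$, the Mayer--Vietoris square is also a pushout. So the value of $F$ on this annulus is $F(B)\sqcup_{F(\mathbb{P}^1\times B)}F(B)$. The same holds, compatibly, for the second annulus.
\end{proof}

\begin{lem}\label{toric}
If $P\subset P'$ are polyhedra with the same recession cone, then $U_P\to U_{P'}$ is a stable equivalence.
\end{lem}

\begin{proof}
By \eqref{flow} we may assume that both are bounded. We use induction on the rank of $M$, the case of rank zero being trivial. Choose coordinates. By the two-out-of-three property we may assume that $P'$ is a box $P''\times[\alpha,\beta]$. Let $P_1\subset P''$ be the projection of $P$. The induction hypothesis handles $P_1\times[\alpha,\beta]\subset P'$, so it remains to treat $P\subset P_1\times[\alpha,\beta]$.

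Over $B:=U_{P_1}$, the domain $U_P$ is given by finitely many inequalities $|f_i|\le|t|^k\le|g_j|$, among which we include those which come from $[\alpha,\beta]$. Here $k\geq1$, and $f_i,g_j$ are monomials on $B$. We have $|f_i|\le|g_j|$ on $B$, because $P\to P_1$ is surjective. Pass to a finite surjective cover of $B$ on which all $f_i,g_j$ have $k$-th roots. Then pass to an open covering on whose members one $|f_i|$ is largest and one $|g_j|$ is smallest. Lemma \ref{annuli} applies over every space which maps to such a member, and we conclude by descent.
\end{proof}

\subsection{Toroidal spaces}

Let $P$ be a polyhedron, and let $\mu=c\chi^\nu$ with $\nu\in\sigma^\vee$. A gauged space is \emph{toroidal of type $(P,\mu)$} if it is the generic fiber of a quasi-compact \'etale formal $\fU_P$-scheme, with gauge $|\mu|$. Define the finite set
\[
\Sigma(P,\mu):=\{0\}\cup\{\exp(-\ell_\mu(w))\mid w\text{ is a vertex of }P\}\subset|K|.
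\]

\begin{prop}\label{toroidal}
Let $Y$ be toroidal of type $(P,\mu)$. If the intervals $I\subset J$ contain the same elements of $\Sigma(P,\mu)$, then $Y_I\to Y_J$ is a stable equivalence.
\end{prop}

\begin{proof}
\textit{Step 1.} Suppose $Y=U_P$. The values of $\exp(-\ell_\mu)$ on $P$ form a set $[\alpha,\beta]$ if $\nu\perp\sigma$, and a set $(0,\beta]$ otherwise. Here $\alpha$ and $\beta$ are nonzero elements of $\Sigma(P,\mu)$.

Assume $I\neq\{0\}$, and put $P_I:=\{w\in P\mid\exp(-\ell_\mu(w))\in I\}$. Then $Y_I=U_{P_I}$, which is understood to be empty if $P_I$ is. If $P_I$ were empty and $P_J$ were not, then $J\setminus I$ would contain $\alpha$ or $\beta$. So we may assume that both are nonempty. Their recession cones both equal $\sigma$ if $0\in I$, and both equal $\sigma\cap\nu^\perp$ otherwise. Lemma \ref{toric} applies.

Assume $I=\{0\}\ne J$. If $\nu\perp\sigma$, then $\alpha\notin J$ and $Y_J$ is empty. Otherwise $\langle\nu,\lambda\rangle>0$. Then \eqref{flow} preserves $Y_J$ and $Y_I$, and at $t=0$ it maps $Y_J$ into $Y_I$. So the inclusion is a $\B$-homotopy equivalence.

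\textit{Step 2.} We treat the general case by induction on $\dim P$. Fix a stable theory $F$. For a quasi-compact \'etale formal $\fU_P$-scheme $\fY$ with generic fiber $Y$, let $\Phi(\fY)$ be the fiber of $F(Y_J)\to F(Y_I)$. This is a sheaf on the \'etale site of $\fU_P$, which is the \'etale site of its special fiber. We must show $\Phi=0$.

Let $O$ be the closed subscheme of the special fiber defined by the monomials $\mu'\in\O[P]$ for which $\ell_{\mu'}$ is not identically zero on $P$. For such a $\mu'$, put $P':=P\cap\{\ell_{\mu'}=0\}$. If $P'$ is empty, then $\mu'$ vanishes on the special fiber. Otherwise $P'$ is a proper face, and $\O[P][1/\mu']=\O[P']$, as one sees by testing inequalities on vertices and extremal rays. The vertices of $P'$ are vertices of $P$. By induction and Zariski descent, $\Phi$ vanishes on all objects which lie over the complement of $O$.

\'Etale sheaves satisfy Nisnevich excision \cite[Section 3.1]{MV}. Hence $\Phi$ inverts every morphism of \'etale $\fU_P$-schemes which is an isomorphism over $O$. It follows that $\Phi(\fY)\simeq\Phi(\fY')$ whenever the restrictions $\fY_O$ and $\fY'_O$ are isomorphic over $O$. Indeed, the graph of an isomorphism is open in $\fY_O\times_O\fY'_O$. Remove its complement from $\fY\times_{\fU_P}\fY'$. The result maps to $\fY$ and to $\fY'$ by isomorphisms over $O$.

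\textit{Step 3.} Let $M_0\subset M$ consist of the elements which are constant on $P$, and write $M=M_0\oplus M_1$. Then $P=\{w_0\}\times P_1$ and $\fU_P=\mathfrak{T}\times\fU_{P_1}$, where $\mathfrak{T}=\fU_{\{w_0\}}$ is a formal torus. The projection maps $O$ isomorphically onto the special fiber of $\mathfrak{T}$. So $\fY_O$ lifts to an \'etale formal $\mathfrak{T}$-scheme $\mathfrak{V}$, and Step 2 gives
\[
\Phi(\fY)\simeq\Phi(\mathfrak{V}\times\fU_{P_1}).
\]
Up to a unit on $\mathfrak{T}$, the monomial $\mu$ is a monomial $\mu_1\in K[M_1]$, and $\Sigma(P_1,\mu_1)=\Sigma(P,\mu)$. The right hand side therefore vanishes by Step 1, applied to $(P_1,\mu_1)$ and to the theory $F(V\times-)$, where $V$ is the generic fiber of $\mathfrak{V}$.
\end{proof}

\subsection{Proof of Theorem \ref{allradii} (2)}

\begin{prop}\label{models}
Let $(X,\rho)$ be monomial. There are a Galois alteration $Y\to X$, an \'etale surjection of spaces $Y'\to Y$, and finitely many pairs $(P,\mu)$, such that every term of the \v{C}ech nerve of $Y'\to Y$ is a finite disjoint union of toroidal spaces of these types.
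\end{prop}

\begin{proof}
\textit{Step 1.} By Lemma \ref{presentation}, $X=\cX^{\rig}$ with $\cX=\Spec B$ of finite type over $\O$, and $\rho=|cg|$ with $g\in B$. Since $X$ is smooth, distinct irreducible components of $\cX_K$ do not meet in $X$. We treat the components separately, and replace $\cX$ by the reduced closure of one of them. So we may assume that $B$ is a domain, flat over $\O$, and that $g\ne0$. Then $B$ is finitely presented \cite[I, Corollaire 3.4.7]{RG}.

Choose a finitely generated subring $R_0\subset\O$ which contains the coefficients of a presentation of $B$ and of $g$. Let $B_0\subset B$ be the $R_0$-subalgebra generated by the chosen generators. Then $B_0$ is a domain which contains $g$, and $B_0\otimes_{R_0}\O=B$. Apply Theorem \ref{deJong} to a projective closure of $\Spec B_0$ over $R_0$ and to the closure of $\{g=0\}$. Let $\cY\subset\cY_r$ be the preimage of $\Spec B_0$.

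The alteration $\cY_0$ has finitely many $K$-points over $R_0$, and each of them extends to an $\O$-point $\xi$. Let $\cY_\xi$ be the pull-back of $\cY\to\cY_0$ along $\xi$. It is proper over $\cX$. Its generic fiber is open in a tower of nodal curves over $K$, so it is reduced and of pure dimension $r=\dim X$. Hence
\[
\coprod_\xi(\cY_\xi)_K=(\cY\otimes_{R_0}K)_{\mathrm{red}}.
\]
The group $G$ acts on this scheme over $\cX_K$. Away from closed subsets of smaller dimension, the map to $\cX_K$ is a $G$-torsor followed by a finite radicial surjection. By \cite[Proposition 1.9.6]{Hub96}, $Y:=\coprod_\xi\cY_\xi^{\rig}$ is the preimage of $X$ in its analytification. So $Y\to X$ is a Galois alteration.

\textit{Step 2.} Fix $\xi$. By \cite[Theorems 4.1 and 8.2]{dJ96}, there are an alteration $S\to\cY_0$ with $S$ regular and integral, and a strict normal crossings divisor on $S$ which contains the preimage of $D_0$. Lift $\xi$ to an $\O$-point of $S$. It sends the generic point to the generic point, because $R_0\subset\O$. Shrink $S$ around the image of the closed point, so that its log structure has a chart $\N^k$.

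By Proposition \ref{log} (1), $\cY\times_{\cY_0}S$ is log regular and log smooth over $S$. The function $g$ is invertible outside the boundary, so it is a section of the log structure. By Kato's criterion \cite[Theorem 3.5]{KKato}, $\cY\times_{\cY_0}S$ has an \'etale covering by finitely many affine schemes $\mathcal{V}$ with the following data:
\begin{itemize}
\item a chart $\N^k\hookrightarrow Q$, with $Q$ fine and saturated, such that the order of the torsion subgroup of $Q^{\mathrm{gp}}/\Z^k$ is invertible on $\mathcal{V}$ and $\mathcal{V}\to S\times_{\Spec\Z[\N^k]}\Spec\Z[Q]$ is \'etale;
\item an element $q\in Q$ whose image is a unit multiple of $g$.
\end{itemize}
The pull-back $\mathcal{V}_\xi$ is \'etale over $\cY_\xi$ and over $\mathcal{A}:=\O\otimes_{\Z[\N^k]}\Z[Q]$. We discard $\mathcal{V}$ if $\mathcal{V}_\xi$ has empty generic fiber.

\textit{Step 3.} Let $\Lambda$ be the saturation of the subgroup $\Z^k$ in $Q^{\mathrm{gp}}$, and write $Q^{\mathrm{gp}}=\Lambda\oplus M$ with $M$ a lattice. The monoid $Q+\Z^k$ is saturated. So it equals $\Lambda\oplus\overline{Q}$, where $\overline{Q}$ is fine and saturated and generates $M$. The map $\N^k\to\O$ extends to $\Z^k\to K^\times$. Therefore
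\[
\mathcal{A}\otimes_\O K=\prod_\psi K[\overline{Q}],
\]
where $\psi$ runs through the finitely many extensions of this map to $\Lambda$.

In the factor $\psi$, a finite set of generators of $Q$ maps to monomials $\mu_j$ whose exponents generate $\overline{Q}$. The part of $(\Spec\mathcal{A})^{\rig}$ in this factor is the open subset $\{|\mu_j|\le1\text{ for all }j\}$. If it is nonempty, it meets the torus. Then $P_\psi:=\{\ell_{\mu_j}\geq0\text{ for all }j\}$ is a polyhedron, and the part in question is $U_{P_\psi}$. So the map $\mathcal{A}\to\prod\O[P_\psi]$, with the product over these $\psi$, induces an isomorphism of Raynaud generic fibers.

Let $\mu_\psi$ be $c$ times the image of $q$ in the factor $\psi$. Let $\mathcal{V}'$ be an \'etale $\mathcal{V}_\xi$-scheme of finite presentation. By base change along $\mathcal{A}\to\prod\O[P_\psi]$, the space $\mathcal{V}'^{\rig}$ is a disjoint union of toroidal spaces of types $(P_\psi,\mu_\psi)$. This applies to the fiber products of the various $\mathcal{V}_\xi$ over $\cY_\xi$. So we can take for $Y'$ the disjoint union of all the $\mathcal{V}_\xi^{\rig}$.
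\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{allradii} (2)]
Let $\cP$ be the class for which the assertion holds. It satisfies (a) by descent and (b) by Lemma \ref{excision}; in both cases one takes the union of three finite sets. Let $X$ be monomial of dimension $d$, and let $Y\to X$ be as in Proposition \ref{models}. By Proposition \ref{toroidal} and \'etale descent, $Y\in\cP$, with $\Sigma$ the union of the finitely many sets $\Sigma(P,\mu)$. If $\cP$ contains all gauged spaces of dimension $<d$, then $X\in\cP$ by (b). This proves (c), and Theorem \ref{devissage} applies.
\end{proof}

\subsection{Cohomology with proper support}

In this subsection, cohomology has coefficients in $\Z/n\Z$ with $n$ invertible in $\O$.

\begin{cor}\label{compact}
Let $(X,\rho)$ be a separated gauged space. There is a finite set $\Sigma\subset|K|$ containing $0$, independent of $n$, such that $H^*_c(X_I)\to H^*_c(X_J)$ is bijective for all intervals $\{0\}\neq I\subset J$ with $I\cap\Sigma=J\cap\Sigma$.
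\end{cor}

\begin{proof}
The assertion says that $H^*_c(S)=0$ for $S:=X_J\setminus X_I$. We use the exact sequences of \cite[Section 5.5]{Hub96}. Let $\cP$ consist of the gauged spaces which satisfy the assertion or are not separated. Condition (a) follows from the Mayer--Vietoris sequence.

In (b), the vanishing for $Y$ and $E$ gives $H^*_c(\pi^{-1}(S\setminus W))=0$. On $S\setminus W$, the \v{C}ech complex of the torsor is a right resolution of $\Z/n\Z$ by finite sums of copies of $\pi_*\Z/n\Z$. So $H^*_c(S\setminus W)=0$, and the vanishing for $W$ gives $H^*_c(S)=0$.

A monomial space is smooth. By Poincar\'e duality \cite[Section 7.5]{Hub96}, our map is then dual to $H^*(X_J)\to H^*(X_I)$. So (c) follows from Theorem \ref{allradii} (2).
\end{proof}

Finally we extend the remaining assertions of \cite[Theorems 4.8 and 4.9]{Ito}. Let $S(\epsilon)$ be the pseudo-adic space $\{\rho<\epsilon\}$, and let $S(\epsilon)^\circ=\bigcup_{\epsilon'<\epsilon}T(\epsilon')$ be its interior.

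\begin{cor}\label{companions}
For every gauged space $(X,\rho)$ there is a radius $\epsilon_0$, independent of $n$, such that the following natural maps are bijective for $\epsilon\le\epsilon_0$.
\begin{enumerate}
\item $H^*(T(\epsilon))\to H^*(S(\epsilon))\to H^*(S(\epsilon)^\circ)\to H^*(Z)$.
\item For separated $X$, the maps
\[
H^*_c(S(\epsilon))\to H^*_c(Z),\quad H^*_c(T(\epsilon))\to H^*_c(T(\epsilon_0)),\quad H^*_c(X\setminus S(\epsilon))\to H^*_c(X\setminus Z).
\]
\end{enumerate}
\end{cor}

\begin{proof}
(1) The class for which this holds satisfies (a) by the Mayer--Vietoris sequence and (b) by Lemma \ref{HS}. By Lemma \ref{presentation}, a monomial space is algebraizable, up to a constant factor in $\rho$. So (c) follows from \cite[Theorem 4.9]{Ito}.

(2) Take $\epsilon_0$ smaller than every nonzero element of the set $\Sigma$ of Corollary \ref{compact}. Then the second map is bijective. Taking $I=\{\epsilon\}$ and $J=[a,\epsilon]$, we get $H^*_c(\{a\le\rho<\epsilon\})=0$ for $0<a<\epsilon$. Passing to the union over $a$ gives $H^*_c(S(\epsilon)\setminus Z)=0$, by \cite[Proposition 5.4.5]{Hub96}. So the first and third maps are bijective.
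\end{proof}

\appendix

\section{Finite \'etale coverings of discs}\label{App}

In characteristic zero, a finite \'etale covering of the unit disc splits on a disc whose radius depends only on the degree \cite{DR,Lut}. For Galois coverings we need a radius which depends only on the absolute value of the degree. We include a short proof, based on the familiar bound for the different.

\begin{prop}\label{disc}
Let $C$ be an algebraically closed complete non-archimedean field, and let $\Gamma$ be a group of order $m$, with $m\neq0$ in $C$. Every $\Gamma$-torsor over $\B(r)_C$ is trivial over $\B(|m|^3r)_C$.
\end{prop}

\begin{proof}
We may assume $r=1$. If $|m|=1$, the torsor is tame, hence trivial by \cite[Theorem 6.3.2]{Ber93}. Otherwise $C$ has characteristic zero, and its residue characteristic $p$ divides $m$. Let $B$ be the affinoid algebra of the torsor, with supremum norm $\|\cdot\|$. Let $\partial$ be the extension of $d/dt$ to $B$. We claim that
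\begin{equation}\label{deriv}
\|\partial g\|\le|m|^{-1}\|g\|\qquad(g\in B).
\end{equation}

We may assume $\|\partial g\|=1$. The reduction of $B$ defines a reduced curve. Choose a smooth closed point of it at which the reduction of $\partial g$ does not vanish. Its formal fiber $D$ is an open unit disc \cite[Proposition 2.2]{BL}, say with coordinate $z$, and $|\partial g|=1$ on $D$. The disc $D$ is a connected component of the preimage of a residue disc $\{|t-a|<1\}$. So it is a torsor over that disc under a subgroup of $\Gamma$, say of order $e$.

The series $t-a=\sum a_iz^i$ has supremum $1$ on $D$ and has exactly $e$ zeros there. By its Newton polygon, $|a_e|=1$. Therefore
\[
|m|\le|e|\le\sup_D|dt/dz|=\sup_D|dg/dz|\le\sup_D|g|\le\|g\|,
\]
which proves \eqref{deriv}.

Let $y$ be a point above the origin. Taylor expansion at $y$ is a homomorphism of $C\langle t\rangle$-algebras
\[
B\to C[[t]],\qquad g\mapsto\sum_{k\geq0}\frac{(\partial^kg)(y)}{k!}\,t^k.
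\]
We have $|k!|\geq|p|^k\geq|m|^k$. By \eqref{deriv}, the $k$-th coefficient has absolute value at most $\|g\|\,|m|^{-2k}$. So all these series converge on $\B(|m|^3)_C$, and they define a section of the torsor there.
\end{proof}

\end{document}
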